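# Thresholds and Heat Equation. A single set of data in several space dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** An unknown bounded body in $\mathbf R^n$, $n\ge2$, is joined to a known semi-infinite rod whose cross section has simple eigenvalues. Under a local condition on the junction, we show that each of the following determines the outcome of every experiment in the rod: the temperature on one cross section in one arbitrary experiment with unknown input; the reading of one thermometer after a point pulse; the relative heat trace. The conductivity and the heat capacity need only be bounded and measurable. When they are smooth and scalar, both are determined, together with the shape of the body and its cavities. In particular, a plane drum with a tube attached is determined by its eigenvalues for an unbounded sequence of tube lengths.

AMS: 35R30, 80A23, 35P25, 58J53

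## 1. Introduction

In [I] Ikehata studied the problem
$$
u_t=(\gamma u_x)_x\ \text{ in }]0,a[\times]0,T[,\qquad
\gamma(a)u_x(a,t)+\beta u(a,t)=0,\qquad u(x,0)=0.
$$
From one pair $u(0,t)$, $u_x(0,t)$ he built an indicator function. Its rate of exponential decay gives $2\int_0^a\gamma^{-1/2}dx$, the time a virtual signal needs to reach the unknown end and come back. He also treated interfaces and layers, and proposed the multidimensional case as the next step.

The underlying question is how much of a heat conductor a single experiment can reveal. In one dimension, coefficients can be identified through inverse Sturm–Liouville theory [P]. In several dimensions the answers known to us are of three kinds.

- The background is known, and one finds an unknown boundary [BC] or the depth of an inclusion [IK].
- The coefficient is general, but the input is specially constructed to carry infinitely many experiments [CY, KLLY]. See also [X] for random measurements.
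- The input is unknown, and one assumes that the problem is one dimensional [F] or that the medium and the source meet additional conditions [FK].

For comparison, the uniqueness theorem of [RS] for a general potential in the wave equation uses two plane waves. We know of no multidimensional theorem that allows both an arbitrary conductivity and an arbitrary input.

The purpose of this paper is to prove such a theorem for bodies attached to a rod. The body is of any shape and is made of any material. The rod is homogeneous and semi-infinite, and its cross section has simple eigenvalues, which is automatic in the plane. We solve three problems.

**A.** The body is heated in an unknown way, and the temperature is recorded on one cross section of the rod during a finite time. An explicit formula, (2.3), extracts from this record the response to all inputs.

**B.** A pulse is applied at one point of the rod and the temperature is read at the same point. This one function of time determines the same information.

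**C.** So does the relative heat trace, and so do the eigenvalues of the bounded bodies obtained by cutting the rod at an unbounded sequence of lengths.

Problem C is a version of Kac's question [Ka]. One spectrum does not determine a bounded plane domain [GWW], and the positive results concern special classes such as analytic domains with symmetry or nearly circular ellipses [Z, HZ]. For manifolds with a cylindrical end, the whole scattering matrix of that end determines the manifold [IKL]; see [C] for plane waveguides. The heat trace corresponds only to the determinant of this matrix (compare [CZ]). We show that it suffices, without symmetry, analyticity or genericity of the body.

The proofs have two ingredients. First, the Laplace transform of the temperature has a branch point at each *threshold*, that is, at the negative of each eigenvalue of the cross section. A circuit around one threshold produces a new solution of the same equation in the body. The Riemann surface involved is classical [G]. The identities between its sheets are known for finitely many channels in quantum scattering as the Le Couteur–Newton relations [L, N]. We use them with infinitely many channels as a tool for inversion.

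These identities leave open the possibility of silent modes, wrong roots of quadratic equations and wrong signs. The second ingredient, Lemma 4.1, excludes all three. It is an asymptotic formula in the spirit of the enclosure method: the first echo comes from the junction, and it couples all the modes. The last step, from all responses to the coefficients, is the boundary control method [BK, KKL].

The infinite length of the rod is essential to our proofs of A and B. We do not solve the problem of one prescribed flux on a bounded body, and we make no claim about stability.

**Remark 1.1.** All solutions are variational solutions. Pairings are bilinear, and $^t$ denotes the transpose.

## 2. Statement of the results

Write $x=(y,s)\in\mathbf R^{n-1}\times\mathbf R$. Fix one of two boundary conditions: (N), insulation, or (D), zero temperature.

Let $\omega\subset\mathbf R^{n-1}$ be a smooth bounded domain or a rectangular box. Let $\mu_m$ and $\varphi_m$, $m\ge0$, be the eigenvalues and real orthonormal eigenfunctions of $-\Delta$ in $\omega$ with this boundary condition, with $\varphi_0>0$. The quotients $\psi_m=\varphi_m/\varphi_0$ are smooth on $\overline\omega$. We assume throughout that the eigenvalues are simple:
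$$
\mu_0<\mu_1<\mu_2<\cdots.\tag{2.1}
$$
This holds for every interval, for boxes with sides $\ell_i$ such that the $\ell_i^{-2}$ are rationally independent, and for generic smooth $\omega$ [H]. When $n=2$ we take $\omega=]0,1[$.

Set $Z=\omega\times]0,\infty[$ and $\Sigma=\omega\times\{0\}$. A *body* is a triple $(\Omega,\gamma,\rho)$ with the following properties.

- $\Omega\subset\mathbf R^n$ is a connected Lipschitz domain and $\Omega_0=\Omega\setminus(Z\cup\Sigma)$ is bounded.
- The conductivity $\gamma$, a real symmetric matrix, and the heat capacity $\rho$ are bounded, measurable and uniformly positive.
- For some $d>0$ the cylinder $\omega\times]-d,\infty[$ lies in $\Omega$, its side lies in $\partial\Omega$, and $\gamma=I$, $\rho=1$ on it.

The body is *regular* if $\gamma$ is scalar and $\gamma,\rho\in C^\infty(\Omega)$.

Let $V=H^1(\Omega)$ in case (N) and $V=H^1_0(\Omega)$ in case (D). Let $V_0$ consist of the restrictions to $\Omega_0$ of elements of $V$. Put
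$$
a_\lambda(u,v)=\int_\Omega(\gamma\nabla u\cdot\nabla v+\lambda\rho uv)\,dx,\qquad
\tau_m(v)=\int_\omega v(y,0)\varphi_m(y)\,dy .
$$
Let $A$ be the self-adjoint operator in $L^2(\Omega,\rho\,dx)$ defined by $a_0$ on $V$, and let $H(x,x',t)$ be its heat kernel.

For $\lambda>0$ let $e_m\in V$ solve $a_\lambda(e_m,v)=\tau_m(v)$ for all $v\in V$. The *response matrix* is
$$
R_{lm}(\lambda)=\tau_l(e_m)=R_{ml}(\lambda).
$$
Two bodies with the same rod are *equivalent* if their response matrices agree for all $\lambda>0$. By (3.6) below, this means that their heat kernels agree on $Z\times Z$ for all $t>0$, so no experiment in the rod distinguishes them. The boundary control method then gives the following; a proof for our setting is in Section 7.

**Proposition 2.1.** *Two equivalent regular bodies have the same $\Omega$, $\gamma$ and $\rho$.*

We shall use a local condition on the junction.

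**Definition 2.1.** The rod *opens into* the body if, for some $b>0$, the cylinder $Z_b=\omega\times]-b,\infty[$ lies in $\Omega$, one has $\gamma=I$, $\rho=1$ on it, and its side $\partial\omega\times]-b,\infty[$ meets $\Omega$. We then put
$$
\Gamma=\partial Z_b\cap\Omega,\qquad -d=\sup_\Gamma s,\qquad \Gamma_0=\overline\Gamma\cap\{s=-d\},
$$
so that $0<d<b$. The junction is *oblique at* $y_0\in\partial\omega$ if, in addition, $\Gamma_0=\{(y_0,-d)\}$ and $\psi_m(y_0)\ne0$ for all $m$.

Thus the end of the rod is embedded in the body, to an arbitrarily small depth, and $\Gamma_0$ is where its side first makes contact. The condition $\psi_m(y_0)\neq0$ holds at both ends of an interval and at every vertex of a box. In the plane, obliqueness only says that the two sides of the rod do not first make contact at the same level. Nothing is assumed about the material outside $Z_b$.

### 2.1. Extracting the body. An arbitrary experiment

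Let $u$ solve
$$
\rho u_t-\nabla\cdot\gamma\nabla u=F\ \text{ in }V',\qquad u(\cdot,0)=f.\tag{2.2}
$$
Here $f\in L^2(\Omega_0)$ is extended by zero, and $F\in L^2(0,\infty;V_0')$ vanishes for $t>T_0$. The term $F$ includes interior sources and, in case (N), heat fluxes through the boundary. Let $T>T_0\ge0$.

**Inverse Problem A.** The body, $f$ and $F$ are unknown. Extract the body from the *record* $u|_{\Sigma\times]0,T[}$.

Since $u$ is analytic in $t>T_0$ with values in $V$, the record determines
$$
w_m(\lambda)=\int_0^\infty e^{-\lambda t}\tau_m(u(\cdot,t))\,dt,\qquad\lambda>0 .
$$

**Definition 2.2.** Let $\mathcal R$ be the set of sequences $z=(\lambda,\kappa_0,\kappa_1,\dots)$ of complex numbers such that $\kappa_m^2=\lambda+\mu_m$ for all $m$, and $\operatorname{Re}\kappa_m>0$ for all but finitely many $m$. It is a Riemann surface, with local coordinate $\kappa_m$ over $\lambda=-\mu_m$ and $\lambda$ elsewhere. We identify $\lambda>0$ with the point at which all $\kappa_m$ are positive. For a finite set $J$ of indices, $\sigma_J:\mathcal R\to\mathcal R$ changes the signs of the $\kappa_m$ with $m\in J$. We write $\sigma_m=\sigma_{\{m\}}$.

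**Theorem 2.2.** *The functions $w_m$ and $R_{lm}$ have unique meromorphic extensions to $\mathcal R$. Assume one of the following:*

*(a) no $w_m$ vanishes identically;*

*(b) the junction is oblique and the record is not identically zero.*

*Then, for all $l$ and $m$,*
$$
R_{lm}(z)=\frac{w_l(\sigma_mz)-w_l(z)}{2\kappa_m(z)\,w_m(\sigma_mz)}.\tag{2.3}
$$
*Every body that produces the same record, under any excitation of the form (2.2), is equivalent to the given one. If both are regular, they coincide. If moreover $F=0$ in both experiments, the initial temperatures coincide as well.*

Condition (a) can be checked on the data. The experimenter can also enforce it, for every body and with no condition on the junction. Let $k\ge0$ be a nonzero bounded function with compact support in $]-d,0]$. We show in Section 3 that (a) holds in both of the following cases.

- $F=0$ and $f=h(y)k(s)$, where $h\in L^2(\omega)$ has no vanishing Fourier coefficient.
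- $n=2$, the condition is (N), $f=0$, and a flux $g(t)k(s)$ with $0\neq g\in L^2(0,T_0)$ enters through the side $y=0$.

**Remark 2.1.** Some condition such as (a) or (b) is needed. In case (N), take $\Omega=\omega\times]-2,\infty[$, $\rho=1$, and $\gamma=\operatorname{diag}(c,\dots,c,1)$ for $s<-1$. An initial temperature depending only on $s$ gives a record independent of $c$, although $R_{11}$ depends on $c$.

**Remark 2.2.** The Laplace transform of $\cos(t\sqrt A)f$ at $\tau$ is $\tau(A+\tau^2)^{-1}f$. Hence Theorem 2.2 also holds for a wave recorded on $\Sigma$ for all time. In this geometry one measurement gives both the sound speed and the initial pressure.

### 2.2. Extracting the body. One thermometer

Let $x_*=(y_*,0)$ with $y_*\in\omega$. The temperature at $x_*$ after a unit pulse at $x_*$ is $H(x_*,x_*,t)$.

**Inverse Problem B.** Extract the body from $H(x_*,x_*,t)$ on an arbitrarily short interval of positive times.

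For a junction oblique at $y_0$ we require, for some $c,M>0$,
$$
|\varphi_m(y_*)|\ge c(1+m)^{-M}\ \text{ for all }m,\qquad
\xi_m:=\frac{\psi_m(y_0)}{\psi_m(y_*)}\ \text{ are pairwise distinct}.\tag{2.4}
$$
This involves only the known cross section and the point $y_0$.

For an interval or a box, (2.4) holds for almost every $y_*$. Indeed, the set where $|\varphi_m|<\varepsilon$ has measure at most $C\varepsilon^{1/(n-1)}$, so the Borel–Cantelli lemma gives the first condition. An equality $\xi_l=\xi_m$ confines $y_*$ to the zeros of a nonzero trigonometric polynomial. For $n=2$ and (N), one may take $y_*=\sqrt2-1$.

**Theorem 2.3.** *Let two bodies have junctions oblique at $y_0$, and let $y_*$ satisfy (2.4). If their functions $H(x_*,x_*,t)$ agree on an interval, the bodies are equivalent. If both are regular, they coincide.*

### 2.3. Extracting the body. Heat trace and eigenvalues

Let $A_Z$ be $-\Delta$ in $Z$ with the Dirichlet condition on $\Sigma$ and the fixed condition on the side. Functions of $A_Z$ are extended by zero on $L^2(\Omega_0)$.

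**Definition 2.3.** The *relative heat trace* is
$$
\Theta(t)=\operatorname{Tr}(e^{-tA}-e^{-tA_Z}),\qquad t>0.
$$
Its existence is shown in Section 6. For $L>0$, let $A^L$ be the analogue of $A$ on the bounded domain $\Omega_0\cup(\omega\times[0,L[)$.

**Inverse Problem C.** Extract the body from $\Theta$, or from eigenvalues of the operators $A^L$.

**Theorem 2.4.** *Suppose that two bodies have the same relative heat trace, or that their operators $A^L$ have the same eigenvalues, with multiplicity, for an unbounded set of lengths $L$.*

*(1) If $n=2$ and the rod opens into each body, the bodies are equivalent, possibly after one is reflected in the axis of the rod.*

*(2) If $n\ge2$ and both junctions are oblique at the same $y_0$, the bodies are equivalent.*

*In particular, regular bodies coincide, up to that reflection in case (1).*

For $\gamma=\rho=1$ and condition (D), part (1) is the statement about drums in the abstract.

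## 3. Proof of Theorem 2.2. Part 1. Change of sheet

The surface $\mathcal R$ is connected. Any point can be joined to a point over $\lambda=1$. By (2.1), a loop that winds once around $-\mu_m$ and around no other threshold changes the sign of $\kappa_m$ alone. This is where simplicity is used.

Expansion in the $\varphi_m$ on $\omega\times]-d,0[$ gives
$$
\sum_m(1+\mu_m)^{1/2}|\tau_m(v)|^2\le C\|v\|^2_{H^1(\Omega_0)},\qquad v\in V_0.\tag{3.1}
$$
Hence
$$
\langle B(z)u,v\rangle=\int_{\Omega_0}(\gamma\nabla u\cdot\nabla v+\lambda\rho uv)\,dx+\sum_m\kappa_m\tau_m(u)\tau_m(v)
$$
defines a holomorphic family $B(z):V_0\to V_0'$ on $\mathcal R$. Each $B(z)$ is a compact perturbation of a coercive operator, and $B(\lambda)$ is coercive for $\lambda>0$. By the analytic Fredholm theorem, $B^{-1}$ is meromorphic on $\mathcal R$.

For $\lambda>0$, extend $v\in V_0$ to $Z$ by $\sum\tau_m(v)\varphi_m(y)e^{-\kappa_ms}$, and call the result $Ev$. Then $a_\lambda(Eu,Ev)=\langle Bu,v\rangle$. Also $V$ is the $a_\lambda$-orthogonal sum of $EV_0$ and the functions vanishing in $\Omega_0$. Therefore
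$$
(A+\lambda)^{-1}=(A_Z+\lambda)^{-1}+EB^{-1}E^t,\tag{3.2}
$$
and
$$
R_{lm}=\tau_l(B^{-1}\tau_m),\qquad w_l=\tau_l(B^{-1}Q),\qquad
Q(\lambda)=\rho f+\int_0^{T_0}e^{-\lambda t}F(t)\,dt .
$$
Since $Q$ is entire in $\lambda$, these formulae give the meromorphic extensions.

The basic identity is
$$
B(\sigma_Jz)=B(z)-\sum_{m\in J}2\kappa_m(z)\,\tau_m\otimes\tau_m .\tag{3.3}
$$
Take $J=\{m\}$ and $v=B(\sigma_mz)^{-1}Q$. As $Q$ has the same value at $z$ and $\sigma_mz$, we get $B(z)v=Q+2\kappa_m(z)w_m(\sigma_mz)\tau_m$. Applying $\tau_lB(z)^{-1}$ gives
$$
w_l(\sigma_mz)-w_l(z)=2\kappa_m(z)\,w_m(\sigma_mz)\,R_{lm}(z).\tag{3.4}
$$
This proves (2.3) under assumption (a).

We record some consequences for later use. Put
$$
D_{lm}=R_{lm}-\frac{\delta_{lm}}{2\kappa_m},\qquad D_J=(D_{lm})_{l,m\in J}.
$$
Outside a discrete set both $B(z)$ and $B(\sigma_Jz)$ are invertible. Inverting the finite rank perturbation (3.3) shows that $D_J$ is then invertible, and
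$$
R_{lm}\circ\sigma_J=R_{lm}-\sum_{i,j\in J}R_{li}\,(D_J^{-1})_{ij}\,R_{jm}.\tag{3.5}
$$
By (3.2), the kernel of $(A+\lambda)^{-1}$ on $Z\times Z$ is
$$
\sum_m\frac{e^{-\kappa_m|s-s'|}}{2\kappa_m}\varphi_m(y)\varphi_m(y')
+\sum_{l,m}D_{lm}\,e^{-\kappa_ls-\kappa_ms'}\varphi_l(y)\varphi_m(y').\tag{3.6}
$$
The first sum is the Green function of the infinite rod $\omega\times\mathbf R$. The second is the reflected part. For $\lambda>0$ we define the *indicator matrix*
$$
S_{lm}=2\sqrt{\kappa_l\kappa_m}\,D_{lm}.
$$

**Lemma 3.1.** *For $\lambda>0$ one has $|S_{lm}|\le e^{-d(\kappa_l+\kappa_m)}$ and $\|S\|_{\ell^2\to\ell^2}<1$. For every polynomially bounded sequence $(c_m)$, the series $\sum_lD_{lm}c_l$ and $\sum_{l,m}D_{lm}c_lc_m$ define meromorphic functions on $\mathcal R$.*

*Proof.* Since $\langle Bv,v\rangle\ge\sum\kappa_m\tau_m(v)^2$ for real $v$, we have $0\le R\le\operatorname{diag}(\kappa_m^{-1})$. Thus $\|S\|\le1$.

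Now repeat the construction with $\Sigma$ moved to $s=-d'$, where $0<d'<d$, and let $D'$ be the resulting matrix. Comparing the two expressions for the Green function gives
$$
D_{lm}=e^{-d'(\kappa_l+\kappa_m)}D'_{lm}.
$$
It also shows that (3.6) holds for $s,s'>-d$. The two bounds follow as $d'\to d$. The last identity persists on $\mathcal R$. There the $D'_{lm}$ are matrix elements of a meromorphic operator family, up to the explicit diagonal term, so the exponential factors give the convergence. $\square$

Consider the two excitations listed after Theorem 2.2. By (3.6) and Lemma 3.1, as $\lambda\to\infty$,
$$
w_m(\lambda)=\hat g(\lambda)\Big(\frac{c_m}{2\kappa_m}\int k(s)e^{\kappa_ms}\,ds+O(e^{-d\sqrt\lambda})\Big).
$$
In the first case $\hat g=1$ and $c_m=\int h\varphi_m\,dy$. In the second, $\hat g$ is the Laplace transform of $g$ and $c_m=\varphi_m(0)$. In both cases $c_m\ne0$, and the integral is at least $ce^{-d'\sqrt\lambda}$ for some $d'<d$. So (a) holds.

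## 4. Proof of Theorem 2.2. Part 2. Asymptotic behaviour of the indicator matrix

Extend each $\psi_m$ to a bounded Lipschitz function on $\mathbf R^{n-1}$. In this section upper signs refer to (N) and lower signs to (D).

**Lemma 4.1.** *Suppose that the rod opens into the body. For large $\lambda$ there are numbers $q(\lambda)>0$ and probability measures $\nu_\lambda$ on $\Omega$ with the following properties as $\lambda\to\infty$. The mass of $\nu_\lambda$ outside any neighbourhood of $\Gamma_0$ tends to zero, and for fixed $l,m$*
$$
S_{lm}(\lambda)=\mp q(\lambda)\Big(\int\psi_l\psi_m\,d\nu_\lambda+o(1)\Big).\tag{4.1}
$$
*In particular, for a junction oblique at $y_0$,*
$$
S_{lm}(\lambda)=\mp q(\lambda)\big(\psi_l(y_0)\psi_m(y_0)+o(1)\big).\tag{4.2}
$$

*Proof.* Compute $a_\lambda$ piecewise on $Z_b$ and $\Omega\setminus\overline{Z_b}$, and write $\|v\|^2=a_\lambda(v,v)$. Put
$$
p_m=\varphi_m(y)\,\frac{e^{-\kappa_m|s|}\pm e^{-\kappa_m(s+2b)}}{2\kappa_m}\ \text{ in }Z_b,\qquad
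p_m=0\ \text{ elsewhere},\qquad r_m=p_m-e_m.
$$
Thus $p_m$ is the analogue of $e_m$ for the isolated cylinder $Z_b$.

In case (N), $e_m=\Pi p_m$, where $\Pi$ is the $a_\lambda$-orthogonal projection of $H^1(Z_b)\oplus H^1(\Omega\setminus\overline{Z_b})$ onto $V$. In case (D), $p_m$ is the projection of $e_m$ onto $H_0^1(Z_b)$. Hence $R_{lm}=a_\lambda(p_l,p_m)\mp a_\lambda(r_l,r_m)$, that is,
$$
S_{lm}=\pm\delta_{lm}e^{-2b\kappa_m}\mp2\sqrt{\kappa_l\kappa_m}\;a_\lambda(r_l,r_m).\tag{4.3}
$$

For a bounded Lipschitz function $\theta$ on $\mathbf R^n$ define $r[\theta]$ as follows. In case (N), $r[\theta]=(1-\Pi)(\theta p_0)$. In case (D), $r[\theta]\in V$ solves
$$
a_\lambda(r[\theta],v)=\int_\Gamma\theta\,v\,\partial_{\mathbf n} p_0\,dS,\qquad v\in V,
$$
where $\mathbf n$ is the outer normal of $Z_b$. In both cases $r_m=r[\theta_m]$, where $\theta_m=p_m/p_0=\psi_m(y)\vartheta_m(s)$, and $\vartheta_m$ is extended as a constant for $s<-b$.

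The functions $\kappa\tanh(\kappa t)$ and $\kappa\coth(\kappa t)$ have $\kappa$-derivatives bounded uniformly in $t>0$. Hence
$$
(\log\vartheta_m)'=O(\kappa_m-\kappa_0)=O(\lambda^{-1/2}).
$$
Also $\vartheta_m(0)\to1$, and $\vartheta_m$ is nonincreasing for $s>0$. So $\theta_m$ is bounded and Lipschitz uniformly in $\lambda$, and tends to $\psi_m$ locally uniformly.

*Step 1: multiplication almost commutes with $r[\,\cdot\,]$.* We have
$$
|a_\lambda(\theta u,v)-a_\lambda(u,\theta v)|
=\Big|\int\gamma\nabla\theta\cdot(u\nabla v-v\nabla u)\,dx\Big|
\le C\operatorname{Lip}(\theta)\lambda^{-1/2}\|u\|\|v\|.
$$
In case (D), $a_\lambda(r[\theta],v)=a_\lambda(r_0,\theta v)$ for $v\in V$. In case (N), $r[\theta]=\theta r_0-\Pi(\theta r_0)$ because $\theta e_0\in V$, and $a_\lambda(r_0,\theta v)=0$ for $v\in V$. In both cases we obtain
$$
\|r[\theta]-\theta r_0\|\le C\operatorname{Lip}(\theta)\lambda^{-1/2}\|r_0\|.\tag{4.4}
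$$

*Step 2: a lower bound.* For every $\varepsilon>0$ and all large $\lambda$,
$$
\|r_0\|\ge e^{-(d+\varepsilon)\sqrt\lambda}.\tag{4.5}
$$
To prove this, take a small ball in $\Omega\cap\{s>-d-\varepsilon/2\}$ centred at a smooth point of the side of $Z_b$. In case (N), the jump of $r_0$ across $\Gamma$ in this ball is $p_0$, and the trace theorem on the two halves gives (4.5). In case (D), test the equation for $r_0$ with a fixed nonnegative bump function in the ball, and use $\partial_{\mathbf n}\varphi_0<0$.

*Step 3: concentration.* Suppose that $\theta$ vanishes near $\Gamma_0$. By compactness there is $\eta>0$ such that $s<-d-2\eta$ on $\overline\Gamma\cap\operatorname{supp}\theta$. We claim that
$$
\|r[\theta]\|\le Ce^{-(d+\eta)\sqrt\lambda}.\tag{4.6}
$$
In case (D) this follows from the definition and the trace theorem. In case (N), choose a smooth $\chi(s)$ equal to $0$ for $s\le-d-2\eta$ and to $1$ for $s\ge-d-\eta$. Then $\chi\theta p_0$ vanishes near $\overline\Gamma$ and so belongs to $V$. Thus $\|r[\theta]\|\le\|(1-\chi)\theta p_0\|$, which gives (4.6).

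Now set
$$
q=2\sqrt\lambda\,\|r_0\|^2,\qquad
d\nu_\lambda=\|r_0\|^{-2}(\gamma\nabla r_0\cdot\nabla r_0+\lambda\rho r_0^2)\,dx.
$$
By (4.4) and the product rule, for uniformly bounded and uniformly Lipschitz $\theta,\theta'$,
$$
a_\lambda(r[\theta],r[\theta'])=\|r_0\|^2\Big(\int\theta\theta'\,d\nu_\lambda+O(\lambda^{-1/2})\Big).\tag{4.7}
$$
If $\theta$ vanishes near $\Gamma_0$, then (4.5)–(4.7) give $\int\theta^2d\nu_\lambda\to0$. This is the asserted concentration. Finally apply (4.7) to $\theta_l,\theta_m$ and substitute in (4.3). The first term of (4.3) is $o(q)$ by (4.5), because $b>d$. This proves (4.1). $\square$

We can now finish the proof of Theorem 2.2. Under (b), some $w_m$ is not identically zero. If $w_l\equiv0$ for some $l$, then $l\ne m$ and (3.4) gives $R_{lm}\equiv0$. This contradicts (4.2). Thus (b) implies (a).

A second body with the same record has the same functions $w_m$. It therefore satisfies (a), and by (2.3) it has the same response matrix. Regular bodies then coincide by Proposition 2.1.

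Suppose also that $F=0$ in both experiments. Then $e^{-tA}(f_1-f_2)$ vanishes on $\Sigma$ for all $t>0$, and hence in $Z$. So $f_1-f_2$ is orthogonal to $\phi(A)h$ for all $h\in L^2(Z)$ and all bounded Borel functions $\phi$. These vectors span a dense subspace by (7.1) below, so $f_1=f_2$. $\square$

## 5. Proof of Theorem 2.3

The function $H(x_*,x_*,t)$ is analytic in $t>0$, so it is known for all $t$. Subtract the heat kernel of the infinite rod and take the Laplace transform. By (3.6) we obtain
$$
G=\sum_{l,m}D_{lm}\varphi_l(y_*)\varphi_m(y_*).
$$
By Lemma 3.1, $G$ is meromorphic on $\mathcal R$, so the two bodies have the same $G$ on all of $\mathcal R$.

For $\lambda>0$ define sequences $g$ and $v$ by
$$
g_m=\frac{\varphi_m(y_*)}{\sqrt{2\kappa_m}},\qquad v=g+Sg.
$$
Lemma 3.1 and (2.4) give $\sup_m|v_m/g_m-1|\to0$ as $\lambda\to\infty$. Fix $\lambda_0$ such that this supremum is at most $1/2$ for both bodies when $\lambda>\lambda_0$. For such $\lambda$ put
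$$
X_{lm}=\frac{S_{lm}}{v_lv_m}.
$$
These are analytic functions of $\lambda$. By (3.5), outside a discrete set,
$$
G(\sigma_J\lambda)-G(\lambda)=\sum_{m\in J}\frac{\varphi_m(y_*)^2}{\kappa_m}-\sum_{l,m\in J}(X_J^{-1})_{lm}.
$$
Taking $J$ with one element and with two elements, we see that the two bodies have the same $X_{mm}$ and the same
$$
Y_{lm}=\frac{X_{ll}X_{mm}-X_{lm}^2}{X_{ll}+X_{mm}-2X_{lm}},\qquad l\neq m.
$$
Therefore $X_{lm}^{(1)}$ and $X_{lm}^{(2)}$ are roots of the same equation
$$
X^2-2Y_{lm}X+Y_{lm}(X_{ll}+X_{mm})-X_{ll}X_{mm}=0.
$$

By (4.2), $X^{(j)}_{lm}=X_{00}(\xi_l\xi_m+o(1))$ for both bodies. Since $\xi_l\ne\xi_m$, it follows that $Y_{lm}=o(X_{00})$. If the two roots were different, their sum would be $2Y_{lm}$. For large $\lambda$ this is impossible, since $\xi_l\xi_m\neq0$. Hence $X^{(1)}_{lm}=X^{(2)}_{lm}$ for large $\lambda$, and by analyticity for all $\lambda>\lambda_0$.

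Fix $\lambda>\lambda_0$ and let $\Lambda=\operatorname{diag}(v^{(2)}_m/v^{(1)}_m)$. Its diagonal entries lie in $[1/3,3]$. We have shown that
$$
S^{(2)}=\Lambda S^{(1)}\Lambda,\qquad g+S^{(2)}g=\Lambda(g+S^{(1)}g).
$$
For $h=(\Lambda-I)g$ these identities give $h=\Lambda S^{(1)}h$, and hence
$$
h=S^{(2)}\Lambda^{-1}h=S^{(2)}S^{(1)}h.
$$
The sequence $h$ is polynomially bounded, so this identity and Lemma 3.1 show that $h\in\ell^2$. Both matrices have norm less than one, so $h=0$. Since no $g_m$ vanishes, $\Lambda=I$. Thus $S^{(1)}=S^{(2)}$ for $\lambda>\lambda_0$, and by analyticity for all $\lambda>0$. Proposition 2.1 gives the last assertion. $\square$

## 6. Proof of Theorem 2.4

Below, $\partial$ and a prime both denote differentiation in $\lambda$, away from the branch points of $\mathcal R$.

**Lemma 6.1.** *For a sufficiently large integer $M$, depending only on $n$, the function*
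$$
\Phi=\operatorname{Tr}\,\partial^M(B'B^{-1})
$$
*is holomorphic on $\mathcal R$ outside a discrete set. Either kind of data in Theorem 2.4 determines it.*

*Proof.* Say that an operator has order $-r$ if its singular values are $O(j^{-r/n})$. Orders add under composition, and an operator of order less than $-n$ is of trace class.

The embedding $V_0\to L^2(\Omega_0)$ has order $-1$, and $\mu_m\ge cm^{2/(n-1)}$. For large $m$,
$$
\partial^k\kappa_m=O(|\kappa_m|^{1-2k}),\qquad
\|\partial^ke^{-\kappa_ms}\|_{L^2(0,\infty)}=O(|\kappa_m|^{-2k-1/2}).
$$
By (3.1), $\partial^kB$ has order $-2k$, locally uniformly away from the branch points. Likewise, for $\lambda>0$, $\partial^kE$ has order $-2k-1$. So every term in the Leibniz expansions of $\partial^M(B'B^{-1})$ and $\partial^M(EB^{-1}E^t)$ has order $-2M-2$.

When $2M+2>n$, this proves the holomorphy of $\Phi$. Since $E^tE=B'$, cyclicity of the trace in each term and (3.2) give
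$$
\Phi(\lambda)=(-1)^MM!\,\operatorname{Tr}\big((A+\lambda)^{-M-1}-(A_Z+\lambda)^{-M-1}\big),\qquad\lambda>0.\tag{6.1}
$$
It suffices to determine these values.

We use Krein's theorem [Y, Chapter 8]. If $P$ and $P_0$ are bounded self-adjoint operators whose difference is of trace class, there is $\xi\in L^1(\mathbf R)$ such that, for every $\phi\in C^2_0(\mathbf R)$, the operator $\phi(P)-\phi(P_0)$ is of trace class with trace $\int\phi'\xi$.

Apply this to $P=(A+1)^{-n}$ and $P_0=(A_Z+1)^{-n}$. Then $\xi$ is supported in $[0,1]$. The choice $\phi(r)=\exp(-t(r^{-1/n}-1))$ on $[0,1]$ shows that $\Theta(t)$ exists and equals $t$ times the Laplace transform of $\xi((1+\cdot)^{-n})$. So $\Theta$ determines $\xi$. For $M\ge3n$, the function $\phi(r)=(r^{-1/n}-1+\lambda)^{-M-1}$ is $C^2$ on $[0,1]$, so $\xi$ determines (6.1).

For a rod of length $L$, the same proof gives (6.1) for $A^L$ and an explicitly known operator on $\omega\times]0,L[$. In this case $B$ is replaced by $B_L$, in which $\kappa_m$ becomes $\kappa_m\tanh(\kappa_mL)$ for (N) and $\kappa_m\coth(\kappa_mL)$ for (D). For $\lambda>0$, the difference $B_L-B$ and all its derivatives tend to zero in trace norm as $L\to\infty$. Hence the eigenvalues along any sequence $L\to\infty$ also determine $\Phi(\lambda)$. $\square$

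We first recover the diagonal of the response matrix. The function $S_{mm}=2\kappa_mD_{mm}$ is meromorphic on $\mathcal R$. By (3.3), $B\circ\sigma_m=KB$, where $K-I$ has rank one and
$$
\det K=1-2\kappa_mR_{mm}=-S_{mm}.
$$
Since $\sigma_m$ is an involution, $K(\sigma_mz)K(z)=I$. Therefore
$$
S_{mm}\circ\sigma_m=1/S_{mm}.\tag{6.2}
$$
Moreover,
$$
(KB)'(KB)^{-1}-B'B^{-1}=K'K^{-1}+\big(KB'B^{-1}K^{-1}-B'B^{-1}\big).
$$
The expression in parentheses is a holomorphic family of rank at most two and trace zero. It follows that
$$
\Phi\circ\sigma_m-\Phi=\partial^{M+1}\log S_{mm}.
$$

By Lemma 6.1, $S^{(2)}_{mm}=e^{p(\lambda)}S_{mm}^{(1)}$ for a polynomial $p$, first locally and then on all of $\mathcal R$. By (6.2), $e^{2p}=1$. Under either hypothesis of the theorem, $\psi_m$ does not vanish on $\Gamma_0$. Lemma 4.1 then shows that $S_{mm}^{(1)}$ and $S_{mm}^{(2)}$ have the same sign for large $\lambda$. Thus $R^{(1)}_{mm}=R^{(2)}_{mm}$ on $\mathcal R$.

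For $l\ne m$, formula (3.5) gives
$$
R_{lm}^2=D_{mm}\,(R_{ll}-R_{ll}\circ\sigma_m).
$$
As $\mathcal R$ is connected, there are constants $\varepsilon_{lm}=\pm1$ such that
$$
R^{(2)}_{lm}=\varepsilon_{lm}R^{(1)}_{lm}\quad\text{on }\mathcal R.
$$
In case (2), formula (4.2) gives $\varepsilon_{lm}=1$, so the bodies are equivalent.

In case (1), $\Gamma_0\subset\{0,1\}\times\{-d\}$ and $\psi_m(1)=(-1)^m\psi_m(0)\ne0$. If $l$ and $m$ have the same parity, Lemma 4.1 gives
$$
S_{lm}=\mp q\,(\psi_l(0)\psi_m(0)+o(1))
$$
for each body. So $R_{lm}\not\equiv0$ and $\varepsilon_{lm}=1$.

Next let $k\ne l$ have the same parity, and let $m$ have the other parity. By (3.5),
$$
R_{lm}-R_{lm}\circ\sigma_k=R_{lk}R_{km}/D_{kk}.
$$
If $R_{km}\not\equiv0$, this identity shows that $R_{lm}\not\equiv0$. Comparing it for the two bodies gives $\varepsilon_{lm}=\varepsilon_{km}$. By symmetry, the index $m$ may be varied in the same way. Hence the entries of mixed parity either all vanish or all carry one common sign $\varepsilon$.

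The reflection $y\mapsto1-y$ multiplies $R_{lm}$ by $(-1)^{l+m}$. If $\varepsilon=-1$, we apply it to the second body. The bodies are then equivalent, and Proposition 2.1 completes the proof. $\square$

## 7. Proof of Proposition 2.1

We follow the boundary control method [BK, KKL], in a form that needs no smoothness at the boundary. Let $d_j$ be the distance inside $\Omega_j$ for the travel time metric $(\rho_j/\gamma_j)\,dx^2$. For nonempty open $O\subset\Omega_j$ and $0<r\le\infty$,
$$
\overline{\operatorname{span}}\,\{\cos(t\sqrt{A_j})h:\ h\in L^2(O),\ |t|<r\}=L^2(\{d_j(\cdot,O)<r\}).\tag{7.1}
$$
One inclusion is finite speed of propagation. For the other, let $v$ be orthogonal to the left side. Then the wave $\cos(t\sqrt{A_j})v$ vanishes in $O\times]-r,r[$. By Tataru's theorem [T], [KKL, Chapter 2], such a solution of a wave equation with smooth time-independent coefficients vanishes wherever $d_j(x,O)+|t|<r$. The theorem is applied along paths inside $\Omega_j$, so interior smoothness suffices.

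The heat kernels agree on $Z\times Z$. By the spectral theorem and (7.1), the assignment
$$
\phi(A_1)h\mapsto\phi(A_2)h,\qquad h\in L^2(Z),\quad\phi\text{ bounded Borel},
$$
extends to a unitary operator $U$ with $UA_1=A_2U$.

Let $O$ be the largest connected open subset of $\Omega_1\cap\Omega_2$ that contains $Z$ and on which $\gamma_1=\gamma_2$ and $\rho_1=\rho_2$. For $h\in L^2(Z)$, the two waves $\cos(t\sqrt{A_j})h$ agree in $Z\times\mathbf R$. By unique continuation they agree in $O\times\mathbf R$. Thus $Uv=v$ on $O$ for every $v$, and by unitarity $Uh=h$ for $h\in L^2(O)$.

Apply (7.1) to small balls in $O$. For each $x\in O$ and $r>0$, we find that $U$ maps $L^2(\{d_1(x,\cdot)<r\})$ onto $L^2(\{d_2(x,\cdot)<r\})$. Hence, as multiplication operators,
$$
U\,d_1(x,\cdot)=d_2(x,\cdot)\,U,\qquad x\in O.\tag{7.2}
$$

Suppose that there is a point $x_1\in\partial O\cap\Omega_1\cap\Omega_2$. Choose $r$ so small that the balls of radius $10r$ about $x_1$ are relatively compact and strongly convex in both metrics. Choose $x_0\in O$ within $r/2$ of $x_1$ in both metrics, and a small neighbourhood $O'\subset O$ of $x_0$. Put $N_j=\{d_j(x_0,\cdot)<r\}$.

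A point $x'\in N_j$ is determined by the function $d_j(\cdot,x')|_{O'}$, since its value and gradient specify the geodesic to $x'$. Compare the joint spectra of the operators (7.2), for $x$ in a countable dense subset of $O'$ containing $x_0$. We obtain a homeomorphism $\Psi:N_1\to N_2$ with
$$
d_2(x,\Psi(x'))=d_1(x,x'),\qquad x\in O'.
$$
For $n$ suitable points $x$, these distance functions are local coordinates on both sides, so $\Psi$ is a diffeomorphism. As $x$ varies, their differentials fill an open part of the unit cosphere, so $\Psi$ is an isometry.

Both metrics are conformally Euclidean. Hence $\Psi$ is a Euclidean conformal map and is real analytic. It is the identity near $x_0$, and therefore on $N_1=N_2$. In particular $\rho_1/\gamma_1=\rho_2/\gamma_2$ there.

By (7.2), $U$ now commutes on $L^2(N_1)$ with a countable family of continuous functions that separates points. So it acts there as multiplication by a function $h$. The relation $UA_1=A_2U$ and elliptic regularity show that $h$ is smooth and $\nabla\cdot\gamma_2\nabla h=0$. Since $h=1$ near $x_0$, unique continuation gives $h=1$ in $N_1$. Unitarity gives $\rho_1=\rho_2$ in $N_1$, and then $\gamma_1=\gamma_2$. As $x_1\in N_1$, this contradicts the maximality of $O$.

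Thus $O$ is a component of $\Omega_1\cap\Omega_2$. If $O\ne\Omega_1$, there is a point $x_1\in\Omega_1\cap\partial O$, and it lies on $\partial\Omega_2$. Since $\Omega_2$ is Lipschitz, $x_1$ has a neighbourhood $N\subset\Omega_1$ such that $N\cap\Omega_2$ is connected, and hence contained in $O$.

For every $v\in C_0^\infty(N)$, the function $Uv$ belongs to the domain of $A_2$ and equals $v$ on $N\cap\Omega_2$. So every such $v$ satisfies the Neumann or Dirichlet condition on $N\cap\partial\Omega_2$, which is impossible. Hence $O=\Omega_1$, and by symmetry $O=\Omega_2$. $\square$
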